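\documentclass[a4paper,UKenglish]{lipics}

\usepackage{microtype}

\def\bbR{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{observation}[theorem]{Observation}

\title{Diameter-Optimally Augmenting Paths and Trees in Linear Time and Constant Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Augmenting Paths and Trees in Linear Time and Constant Workspace}
\keywords{diameter, augmenting paths, augmenting trees, metric space, constant workspace}

\begin{document}

\maketitle

\begin{abstract}
Given a path or a tree on $n$ points of a metric space, we want to add one edge that makes the diameter as small as possible. The best published algorithms take $O(n\log n)$ time and $O(n)$ space. We show that optimal time and optimal space can be achieved together. For paths, we give a deterministic algorithm that runs in $O(n)$ time with $O(1)$ words of workspace on a read-only input. For trees, we give a Las Vegas algorithm with $O(n)$ expected time and $O(1)$ words of workspace. We also show that the problem requires $\Omega(n^2)$ distance queries if the graph is a cycle.
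\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $T$ be a tree whose $n\geq 3$ vertices are points of a metric space. We study how to choose one additional edge so that the augmented graph has minimum diameter. When $T$ is a path, this is the \emph{diameter-optimally augmenting path problem} (DOAP).

The precise setting is as follows. An oracle returns the distance $|uv|$ of any two vertices in $O(1)$ time. An edge $e(u,v)$, whether it belongs to $T$ or is new, has length $|uv|$. As in~\cite{Wang}, distinct vertices of a path may be at distance zero. For other trees we assume, as in~\cite{Bilo}, that the edge lengths are positive. We write $d_G(u,v)$ for the shortest path distance in a graph $G$, and the \emph{diameter} of $G$ is the maximum of $d_G(u,v)$ over all pairs of vertices. Let $\lambda^*$ be the smallest diameter that one added edge can achieve. The task is to compute $\lambda^*$ and an edge that achieves it. For convenience, we allow this edge to be a loop or a copy of an edge of $T$. If such an edge is optimal, then every edge is.

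We work in the read-only model. A path is given as the list of its vertices. A tree is given with an arbitrary root and with parent, first-child and next-sibling pointers. The \emph{workspace} is the writable memory. Each of its words holds an $O(\log n)$-bit integer or a real number, and real numbers are only added, subtracted, halved and compared. In particular, an algorithm with constant workspace cannot store the prefix sums of the edge lengths.

Wang~\cite{Wang} solved DOAP in $O(n\log n)$ time. Bil\`o~\cite{Bilo} extended this bound to trees and asked whether it can be improved. Both algorithms use linear space. We prove the following results.
\begin{enumerate}
\item For a path, an optimal edge can be found deterministically in $O(n)$ time with $O(1)$ workspace (Theorem~\ref{theo:path}).
\item For a tree, an optimal edge can be found in $O(n)$ expected time with $O(1)$ workspace (Theorem~\ref{theo:tree}). The output is always correct, and the workspace bound always holds.
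\item Even with randomization and unlimited space, paths require $\Omega(n)$ oracle queries and cycles require $\Omega(n^2)$ (Theorem~\ref{theo:lower}).
\end{enumerate}
Thus the first two results are optimal in both time and space, and they do not extend to graphs with one cycle. We do not know whether the second result can be made deterministic. Its hidden constant is also very large, whereas the path algorithm is a fixed number of simple scans.

\subsection{Related Work}

Gro{\ss}e et al.~\cite{Grosse} introduced the problem, with running times $O(n\log^3 n)$ for paths and $O(n^2\log n)$ for trees. The algorithms in~\cite{Wang,Bilo} solve the decision version in linear time and call it $O(\log n)$ times. If the costs of the new edges need not be metric, then $\Omega(n^2)$ time is necessary~\cite{OhAhn} and $O(n^2)$ time is sufficient~\cite{Bilo}. Bil\`o et al.~\cite{BGLP} proved that adding three or more edges optimally to a tree in a metric space takes $\Omega(n^2)$ queries.

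Linear-time algorithms have been published for some other objectives on paths. These include the continuous diameter in the Euclidean plane~\cite{DeCarufel}, and the continuous and discrete radius in a metric space~\cite{JohnsonWang,WangZhao}.

\subsection{Our Approaches}

As in~\cite{Grosse,Wang,Bilo}, we express the diameter as the maximum of four monotone functions of the two endpoints of the new edge. The troublesome one in~\cite{Wang} is the diameter of the new cycle. We replace it by a function that depends only on the length of the cycle. A related global threshold appears in the decision algorithm of~\cite{Bilo}. We then show that the maximum of any four functions with these monotonicity properties can be minimized by two staircase walks and a scan of the boundary of the index grid.

This does not yet give a fast algorithm, because a single evaluation of the four functions takes linear time. For paths, each function is determined by a finite set of real numbers. We start from the relaxation in which each set is the whole real line, and we tighten it by removing gaps. The main observation is that five rounds always reach the exact optimum, so no binary search is needed.

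This argument fails for trees. There we cut both the candidate edges and the distance constraints into blocks, and we prove that the optimum is a minimum of maxima of smaller subproblems. We evaluate this expression by Chan's randomized optimization technique~\cite{Chan}, in such a way that each level of the recursion keeps only $O(1)$ bits. Randomized recursion has been used on read-only inputs before, for linear programming~\cite{ChanChen}. To move inside the tree, we adapt a search of Asano et al.~\cite{Asano}.

Section~\ref{sec:pre} contains the tools shared by both algorithms, and Section~\ref{sec:path} treats paths. Sections~\ref{sec:decision} and~\ref{sec:optimization} solve the decision problem and the optimization problem on trees. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:pre}

Let $P=v_1,\ldots,v_m$ be a longest path of $T$. If $T$ is a path, we take $P=T$. Put $x_i=d_T(v_1,v_i)$ and $L=x_m$. Deleting the edges of $P$ splits $T$ into subtrees $T_1,\ldots,T_m$ with $v_i\in T_i$. Let $w_i$ be the largest distance in $T$ from $v_i$ to a vertex of $T_i$, and define
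\[
p_i=x_i-w_i,\qquad q_i=x_i+w_i .
\]
Since $P$ is a longest path, $w_i\leq\min\{x_i,L-x_i\}$. Hence $p_i\geq p_1=0$ and $q_i\leq q_m=L$.

We call a pair of indices $(i,j)\in[1,m]\times[1,m]$ a \emph{cell}, with \emph{row} $i$ and \emph{column} $j$. We do not require $i\leq j$. Let $D(i,j)$ be the diameter after adding $e(v_i,v_j)$. The following known fact is trivial when $T$ is a path.

\begin{observation}\label{obs:diametral}{\em(\cite{Grosse,Bilo})}
Some optimal edge has both endpoints on $P$. That is, $\lambda^*=\min_{i,j}D(i,j)$.
\end{observation}

Let $\sigma=\sigma_1\sigma_2$ range over the four sign pairs ${++}$, ${+-}$, ${-+}$, ${--}$. A function on cells is \emph{$\sigma$-monotone} if it is nondecreasing in $i$ when $\sigma_1=+$ and nonincreasing in $i$ when $\sigma_1=-$, and if it depends on $j$ according to $\sigma_2$ in the same way. Define
\[
f_\sigma(i,j)=|v_iv_j|+\sigma_1x_i+\sigma_2x_j .
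\]
By the triangle inequality, moving an endpoint across an edge of $P$ changes $|v_iv_j|$ by at most the length of that edge. This gives the next observation.

\begin{observation}\label{obs:monotone}
For each $\sigma$, the function $f_\sigma$ is $\sigma$-monotone.
\end{observation}

We now define four nondecreasing functions of one real variable. The indices $k$ and $l$ range independently over $[1,m]$.
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_{+-}(z)&=\min\{L,\ z+L\},\\
\Phi_{++}(z)&=\max\nolimits_{l}\ \min\{q_l,\ z-p_l\},\\
\Phi_{--}(z)&=\max\nolimits_{k}\ \min\{L-p_k,\ z+L+q_k\},\\
\Phi_{-+}(z)&=\max\nolimits_{k,l}\ \min\{q_l-p_k,\ z+q_k-p_l\}.
\end{aligned}
\end{equation}
Let $F(i,j)=\max_\sigma\Phi_\sigma(f_\sigma(i,j))$.

\begin{lemma}\label{lem:formula}
For every cell, $F(i,j)\geq D(i,j)$, with equality if $i\leq j$. Consequently, $\min_{i,j}F(i,j)=\lambda^*$, and every cell that minimizes $F$ gives an optimal edge.
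\end{lemma}
\begin{proof}
Fix $(i,j)$, let $c=|v_iv_j|$, and let $G$ be the augmented graph. Define
\[
\rho(k,l)=w_k+|x_k-x_i|+c+|x_l-x_j|+w_l,\qquad
M(k,l)=\min\{q_l-p_k,\ \rho(k,l)\}.
\]
We first show that $F(i,j)=\max_{k,l}M(k,l)$. We have $w_k+|x_k-x_i|=\max\{x_i-p_k,\ q_k-x_i\}$, and similarly for $l$ and $j$. Therefore, with each $f_\sigma$ evaluated at $(i,j)$,
\[
\rho(k,l)=\max\{f_{+-}-p_k+q_l,\ \ f_{++}-p_k-p_l,\ \ f_{--}+q_k+q_l,\ \ f_{-+}+q_k-p_l\}.
\]
For each of these four terms, take its minimum with $q_l-p_k$ and maximize over $k$ and $l$. The choice $k=1$ is best for the first two terms, and $l=m$ is best for the first and third. The results are exactly the four values $\Phi_\sigma(f_\sigma)$.

Next we compare $\max_{k,l}M(k,l)$ with the diameter. Let $u_k\in T_k$ be a vertex at distance $w_k$ from $v_k$. For $k<l$, the largest distance in $G$ between $T_k$ and $T_l$ is
\[
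d_G(u_k,u_l)=\min\{q_l-p_k,\ \rho(k,l),\ \rho(l,k)\}\leq M(k,l).
\]
Equality holds if $i\leq j$, since then $\rho(k,l)\leq\rho(l,k)$.

Let $W=\max_k w_k$. Every distance within one subtree $T_k$ is at most $2W$, and so is every $M(k,l)$ with $k\geq l$. It therefore suffices to show that $d_G(u_k,u_l)\geq 2W$ for some $k\neq l$. We may assume $W>0$. Choose $k$ with $w_k=W$, so that $1<k<m$, and let $a=\min\{i,j\}$ and $b=\max\{i,j\}$. The best routes through the new edge from $v_1$ to $v_k$ and from $v_k$ to $v_m$ have lengths
\[
x_a+c+|x_b-x_k|\qquad\text{and}\qquad |x_k-x_a|+c+L-x_b .
\]
Their sum is at least $L$, so the new edge does not reduce both of the distances $x_k$ and $L-x_k$. Hence $u_k$ is at distance at least $W+\min\{x_k,L-x_k\}\geq 2W$ from $u_1$ or from $u_m$.

The last statement of the lemma follows from Observation~\ref{obs:diametral} and $D(i,j)=D(j,i)$.
\end{proof}

Two cells are \emph{adjacent} if they agree in one coordinate and differ by one in the other. A \emph{sweep} is a sequence of cells in which consecutive cells are adjacent and each coordinate changes monotonically. The next lemma extends the standard staircase search from two opposing monotone functions to four.

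\begin{lemma}\label{lem:staircase}
Let $I$ and $J$ be intervals of indices. For each $\sigma$, let $\psi_\sigma\colon I\times J\to\bbR\cup\{\pm\infty\}$ be $\sigma$-monotone. A cell that minimizes $\psi=\max_\sigma\psi_\sigma$ can be found by six sweeps with $O(1)$ workspace. Each step of a sweep evaluates the functions only at the current cell and the cells adjacent to it.
\end{lemma}
\begin{proof}
Give each cell two labels. The first label is ${+-}$ if $\psi_{+-}\geq\psi_{-+}$ at the cell, and ${-+}$ otherwise. The second is ${++}$ if $\psi_{++}\geq\psi_{--}$, and ${--}$ otherwise. At each cell, $\psi$ is the maximum of the two functions named by its labels. A \emph{border cell} is a cell that lies on the boundary of $I\times J$, or differs from an adjacent cell in some label.

We claim that some border cell minimizes $\psi$. Take any minimizing cell. Its two labels agree in exactly one position, so there is an axis direction in which both named functions are nonincreasing. If the cell is not a border cell, then the next cell in that direction exists and has the same labels. So it also minimizes $\psi$. Continuing in this direction, we reach a border cell.

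It remains to enumerate the border cells. Four sweeps cover the boundary. The fifth starts at $(\min I,\min J)$. It increases $j$ if the first label of the current cell is ${+-}$ and increases $i$ otherwise, until it leaves the grid. We show that, of any two adjacent cells with different first labels, it visits at least one. By monotonicity, the label ${+-}$ persists when $i$ increases or $j$ decreases, and the label ${-+}$ persists under the opposite moves. So there are two cases.
\begin{itemize}
\item The cell $(i,j)$ has label ${+-}$ and $(i,j+1)$ has label ${-+}$. Consider the rectangle of cells $(i',j')$ with $i'\leq i$ and $j'\leq j+1$, in which the sweep starts. Its last column is labeled ${-+}$, so the sweep cannot leave it by increasing the column. Its last row is labeled ${+-}$ except at $(i,j+1)$. Hence the sweep can leave the rectangle only from $(i,j+1)$, and it visits this cell.
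\item The cell $(i,j)$ has label ${-+}$ and $(i+1,j)$ has label ${+-}$. Symmetrically, the sweep can leave the rectangle $i'\leq i+1$, $j'\leq j$ only from $(i+1,j)$.
\end{itemize}
The sixth sweep does the same for the second label, with the order of $J$ reversed. We evaluate $\psi$ at all visited cells and the cells adjacent to them, and we keep the best.
\end{proof}

\section{The Problem on Paths}
\label{sec:path}

In this section $T=P$, so $m=n$ and $p_i=q_i=x_i$. During a scan we maintain $x_i$ by adding or subtracting one edge length per step. One initial scan computes $L$.

\subsection{A Relaxation}

For a nonempty closed set $Z\subseteq\bbR$, define
\begin{equation}\label{eq:phi}
\varphi_Z(z)=\max_{y\in Z}\ \min\{y,\ z-y\}=\frac z2-\dist\Bigl(\frac z2,\,Z\Bigr).
\end{equation}
This function is nondecreasing in $z$. It is at most $z/2$, and it cannot increase when $Z$ is replaced by a subset. Let $g_\sigma=f_\sigma$ if $\sigma_2=+$, and $g_\sigma=f_\sigma+2L$ otherwise. With $k$ and $l$ ranging over $[1,n]$, define
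\[
Y_{+-}=\{L\},\qquad Y_{++}=\{x_l\},\qquad Y_{--}=\{L-x_k\},\qquad Y_{-+}=\{x_l-x_k\}.
\]
Substituting $p_i=q_i=x_i$ into~\eqref{eq:Phi} gives the following.

\begin{observation}\label{obs:path}
If $T$ is a path, then $F(i,j)=\max_\sigma\varphi_{Y_\sigma}(g_\sigma(i,j))$.
\end{observation}

A \emph{gap} of $Y_\sigma$ is a connected component of $\bbR\setminus Y_\sigma$. It is an open interval, possibly unbounded, whose finite endpoints belong to $Y_\sigma$.

\begin{lemma}\label{lem:gap}
Given $\mu\geq 0$ and $\sigma$, we can decide whether $\mu\in Y_\sigma$, and otherwise find the gap containing $\mu$, in $O(n)$ time with $O(1)$ workspace.
\end{lemma}
\begin{proof}
We need the largest element that is at most $\mu$ and the smallest element that exceeds $\mu$. One scan suffices unless $\sigma={-+}$. In that case, let $l(k)$ be the largest index $l$ with $x_l-x_k\leq\mu$. The index $l(k)$ is nondecreasing in $k$, so a scan with two pointers lists all of these indices. The two elements are the maximum of $x_{l(k)}-x_k$ and the minimum of $x_{l(k)+1}-x_k$, where the latter is taken over those $k$ with $l(k)<n$.
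\end{proof}

\subsection{Tightening the Relaxation}

The algorithm maintains four closed sets $Z_\sigma\supseteq Y_\sigma$, all initially equal to $\bbR$. A \emph{round} has two steps.
\begin{enumerate}
\item Find a cell that minimizes $\max_\sigma\varphi_{Z_\sigma}(g_\sigma(i,j))$, and let $\mu$ be the minimum value.
\item For each $\sigma$ with $\mu\notin Y_\sigma$, remove from $Z_\sigma$ the gap of $Y_\sigma$ that contains $\mu$.
\end{enumerate}
The objective in the first step is at least $F$ at every cell, so $\mu\geq\lambda^*$. Since the sets only shrink, $\mu$ never increases from one round to the next.

\begin{lemma}\label{lem:rounds}
In the fifth round, $\mu=\lambda^*$.
\end{lemma}
\begin{proof}
Fix a cell $(i^*,j^*)$ that minimizes $F$, and let $z_\sigma=g_\sigma(i^*,j^*)$. Call $\sigma$ \emph{settled} if $\varphi_{Z_\sigma}(z_\sigma)=\varphi_{Y_\sigma}(z_\sigma)$. A settled sign pair remains settled, because $Z_\sigma$ shrinks and always contains $Y_\sigma$. We show that every round with $\mu>\lambda^*$ settles a new sign pair. There can then be at most four such rounds, which proves the lemma.

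In such a round, the objective at $(i^*,j^*)$ is at least $\mu$. So some $\sigma$ satisfies
\[
z_\sigma/2\ \geq\ \varphi_{Z_\sigma}(z_\sigma)\ \geq\ \mu\ >\ \lambda^*\ \geq\ \varphi_{Y_\sigma}(z_\sigma).
\]
In particular, $\sigma$ is not yet settled. By~\eqref{eq:phi}, we have $\dist(z_\sigma/2,Y_\sigma)>z_\sigma/2-\mu\geq 0$. Thus the interval $[\mu,z_\sigma/2]$ contains no element of $Y_\sigma$, and the gap removed in this round contains $z_\sigma/2$. After the removal, the point of $Z_\sigma$ nearest to $z_\sigma/2$ is an endpoint of this gap, which belongs to $Y_\sigma$. By~\eqref{eq:phi} again, $\sigma$ is now settled.
\end{proof}

\begin{theorem}\label{theo:path}
If $T$ is a path, then $\lambda^*$ and an optimal edge can be computed deterministically in $O(n)$ time with $O(1)$ workspace.
\end{theorem}
\begin{proof}
We run five rounds. Each $Z_\sigma$ is the real line with at most five gaps removed. It therefore occupies $O(1)$ words, and $\varphi_{Z_\sigma}$ can be evaluated in $O(1)$ time by~\eqref{eq:phi}. By Observation~\ref{obs:monotone}, the function $\varphi_{Z_\sigma}(g_\sigma(i,j))$ is $\sigma$-monotone. So each round takes $O(n)$ time and $O(1)$ workspace, by Lemmas~\ref{lem:staircase} and~\ref{lem:gap}. The cell found in the last round satisfies $F(i,j)\leq\mu=\lambda^*$ by Lemma~\ref{lem:rounds}. It gives an optimal edge by Lemma~\ref{lem:formula}.
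\end{proof}

\section{The Decision Problem on Trees}
\label{sec:decision}

For a general tree, the functions in~\eqref{eq:Phi} need not have the form~\eqref{eq:phi}. We will instead minimize $F$ recursively. In this section we define the subproblems of the recursion and show how to compare their values with a given number. We cannot store $P$ or the numbers $x_i$ and $w_i$, so we first explain how to access them.

\subsection{Moving along $P$}

Let $n_i$ be the number of vertices of $T_i$. The \emph{span} of an index $i$ is the interval
\[
S_i=[\,n_1+\cdots+n_{i-1},\ \ n_1+\cdots+n_i\,).
\]
The spans partition $[0,n)$. A \emph{cursor} at $i$ stores $i$, $v_i$, the neighbors of $v_i$ on $P$, and the values $x_i$, $w_i$ and $S_i$. It occupies $O(1)$ words.

\begin{lemma}\label{lem:cursor}
In $O(n)$ time we can choose $P$ and compute $L$ and a cursor at index $1$. Afterwards, a cursor at $i-1$ or $i+1$ can be moved to $i$ in $O(n_i)$ time. Both tasks use $O(1)$ workspace.
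\end{lemma}
\begin{proof}
With the given pointers, we can traverse the subtree below any vertex in depth-first order, in linear time and $O(1)$ workspace, while maintaining the distance from that vertex.

Let $v_1$ be a vertex farthest from the root. We climb from $v_1$ to the root, and at each ancestor we traverse the subtrees of its other children. This finds a vertex $v_m$ farthest from $v_1$, the distance $L$, and the lowest common ancestor $v_a$ of $v_1$ and $v_m$. It is well known that the path from $v_1$ to $v_m$ is a longest path. Climbing from $v_1$ and $v_m$ gives $a$, $m$, and the neighbors of $v_a$ on $P$. We compute $n_a$ and $w_a$ by traversing the subtrees of the children of $v_a$ that are not on $P$, and then climbing to the root as before. All these data are stored.

For $i\neq a$, the tree $T_i$ consists of $v_i$ and the subtrees of its children that are not on $P$. Once we know the child of $v_i$ on $P$, if there is one, we obtain $n_i$, $w_i$ and the rest of the cursor in $O(n_i)$ time. There is no such child if $i\in\{1,m\}$, and the child is known if the cursor arrives from below.

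Otherwise, we must find the child whose subtree contains the target vertex, which is $v_1$ if $i<a$ and $v_m$ if $i>a$. Following~\cite{Asano}, we keep one candidate child and race it against each further child in turn. A race traverses the two subtrees alternately, one step at a time. If a traversal meets the target, we are done. If a traversal ends without meeting it, that child is discarded and the other becomes the candidate. If only one child remains, it is the answer. A race that discards a child takes time proportional to the size of the discarded subtree. A race that meets the target takes time at most proportional to the size of the other subtree. The subtrees charged in this way are disjoint parts of $T_i$, so the total time is $O(n_i)$.
\end{proof}

\subsection{Blocks and Subproblems}

Fix $r=2^{12}$, and let $H$ be the least integer with $r^H\geq n$. For $0\leq h\leq H$, an \emph{$h$-slot} is an interval $[tr^h,(t+1)r^h)$ with $t$ an integer. An \emph{$h$-block} is either
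\begin{enumerate}
\item the set of all indices whose spans lie in one given $h$-slot, if this set is nonempty, or
\item a single index whose span lies in no $h$-slot.
\end{enumerate}
For each $h$, the $h$-blocks partition $[1,m]$ into intervals. The only $H$-block is $[1,m]$, and every $0$-block is a single index. For $h\geq1$, each $h$-block is a union of fewer than $2r$ $(h-1)$-blocks, which we call its \emph{parts}. Indeed, a block of the first kind has at most $r$ parts of the first kind and at most $r-1$ of the second kind. A block of the second kind is its own only part.

We represent an $h$-block by the number $h$ and a cursor at any one of its indices. Thus a cursor that represents a part also represents the block containing it.

\begin{observation}\label{obs:block}
An $h$-block can be scanned in either direction in $O(r^h)$ time with $O(1)$ workspace. Within the same bounds, we can count its parts or move its cursor to a specified part.
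\end{observation}
\begin{proof}
The stored span tells us the kind of the block, and a block of the second kind requires no moves. In a block of the first kind, the numbers $n_i$ add up to at most $r^h$. To recognize an end of the block, we attempt each move on a copy of the cursor. We abandon the attempt if it takes longer than Lemma~\ref{lem:cursor} allows for $n_i\leq r^h$. The block ends if the attempt is abandoned, if the new span is not in the slot, or if there is no further index. During a scan, the parts can be recognized from the spans.
\end{proof}

For blocks $A,B,U,V$, define $\Phi^A_{++}$, $\Phi^B_{--}$ and $\Phi^{U,V}_{-+}$ as in~\eqref{eq:Phi}, but with the maxima restricted to $l\in A$, to $k\in B$, and to $(k,l)\in U\times V$, respectively. A \emph{subproblem} consists of six blocks, and its value is
\[
\val(I,J;A,B,U,V)=\min_{(i,j)\in I\times J}\max\bigl\{\Phi_{+-}(f_{+-}),\ \Phi^A_{++}(f_{++}),\ \Phi^B_{--}(f_{--}),\ \Phi^{U,V}_{-+}(f_{-+})\bigr\},
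\]
where each $f_\sigma$ is evaluated at $(i,j)$. If all six blocks are $[1,m]$, the value is $\lambda^*$ by Lemma~\ref{lem:formula}.

\subsection{Comparing a Subproblem with $\lambda$}

In this subsection, each block is an $h'$-block for some $h'\leq h$.

\begin{lemma}\label{lem:evaluate}
Given $z$, the value $\Phi^{U,V}_{-+}(z)$ can be computed in $O(r^h)$ time with $O(1)$ workspace.
\end{lemma}
\begin{proof}
We have $z+q_k-p_l<q_l-p_k$ if and only if $x_k<x_l-z/2$. For each $l\in V$, the indices $k\in U$ that satisfy this inequality form a prefix of $U$, and the prefix grows with $l$. We scan $V$ from left to right, extending the prefix and maintaining the maximum of $q_k$ over it. This gives the maximum of $z+q_k-p_l$ over all pairs that satisfy the inequality.

The other indices $k$ form a suffix of $U$, which grows as $l$ decreases. A scan from right to left, maintaining the minimum of $p_k$ over the suffix, gives the maximum of $q_l-p_k$ over all other pairs. We return the larger of the two results.
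\end{proof}

\begin{theorem}\label{theo:decision}
Let $\prec$ be either $<$ or $\leq$. Given $\lambda$ and a subproblem, we can decide whether its value is $\prec\lambda$ in $O(r^h)$ time with $O(1)$ workspace. If so, we also obtain a cell at which the objective of the subproblem is $\prec\lambda$.
\end{theorem}
\begin{proof}
With the conventions $\min\emptyset=\infty$ and $\max\emptyset=-\infty$, we have
\begin{align*}
\Phi^A_{++}(z)\prec\lambda&\iff z\prec\lambda+\min\{p_l\mid l\in A,\ q_l\not\prec\lambda\},\\
\Phi^B_{--}(z)\prec\lambda&\iff z\prec\lambda-L-\max\{q_k\mid k\in B,\ L-p_k\not\prec\lambda\}.
\end{align*}
We compute the two thresholds by scanning $A$ and $B$. For each $\sigma\neq{-+}$, we can then test in $O(1)$ time whether the corresponding term of the objective is $\prec\lambda$, given cursors at $i$ and $j$. Set $\psi_\sigma(i,j)=-\infty$ if the test succeeds, and $\psi_\sigma(i,j)=+\infty$ otherwise. Set $\psi_{-+}=f_{-+}$. Each $\psi_\sigma$ is $\sigma$-monotone, by Observation~\ref{obs:monotone} and because the functions $\Phi$ are nondecreasing.

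We apply Lemma~\ref{lem:staircase} to $I\times J$. During a sweep we keep cursors for the current row and column and for their neighbors in the blocks. Each index is then entered $O(1)$ times, so the time is $O(r^h)$ by Observation~\ref{obs:block}.

If the minimum is $+\infty$, no cell passes the three tests, and the answer is no. Otherwise, we obtain a cell that minimizes $f_{-+}$ among the cells that pass them. Let $z$ be its value of $f_{-+}$. Since $\Phi^{U,V}_{-+}$ is nondecreasing, the answer is yes exactly when $\Phi^{U,V}_{-+}(z)\prec\lambda$. We check this by Lemma~\ref{lem:evaluate}.
\end{proof}

\section{The Optimization Problem on Trees}
\label{sec:optimization}

Consider a subproblem made of six $h$-blocks with $h\geq1$. A primed letter denotes a part of the corresponding block. Clearly,
\begin{equation}\label{eq:min}
\val(I,J;A,B,U,V)=\min_{I',J'}\ \val(I',J';A,B,U,V).
\end{equation}
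The other four blocks can also be split, although they occur inside the minimum over cells.

\begin{lemma}\label{lem:max}
For any $I'$ and $J'$,
\[
\val(I',J';A,B,U,V)=\max_{A',B',U',V'}\ \val(I',J';A',B',U',V').
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the right-hand side. The left-hand side is at least $\lambda$, since restricting a maximum cannot increase it.

For the converse, consider the sets $\{z\mid\Phi^{A'}_{++}(z)\leq\lambda\}$ for the parts $A'$ of $A$. Each is closed downward in $\bbR$, so they are totally ordered by inclusion. Choose a part $A'$ whose set is smallest. Since $\Phi^A_{++}$ is the maximum of the functions of the parts, $\Phi^{A'}_{++}(z)\leq\lambda$ implies $\Phi^A_{++}(z)\leq\lambda$. Choose $B'$ and the pair $(U',V')$ in the same way. Some cell of $I'\times J'$ has objective at most $\lambda$ for $(A',B',U',V')$. The same cell then has objective at most $\lambda$ for $(A,B,U,V)$.
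\end{proof}

We evaluate~\eqref{eq:min} and Lemma~\ref{lem:max} by two nested applications of Chan's technique~\cite{Chan}. The procedure $\textsc{Solve}(h)$ works on six global cursors and one global real variable $\lambda$. It stores in $\lambda$ the value of the subproblem formed by the six $h$-blocks that contain the cursors. It leaves each cursor inside its $h$-block.

If $h=0$, all blocks are single indices, and the value is computed directly. Otherwise, the procedure considers the pairs $(I',J')$ in uniformly random order, and does the following for each.
\begin{enumerate}
\item Move the first two cursors into $I'$ and $J'$. If this is not the first pair, test whether $\val(I',J';A,B,U,V)<\lambda$. If the test fails, skip Step~2.
\item Consider the tuples $(A',B',U',V')$ in a new uniformly random order. For each, move the other four cursors into these parts. Call $\textsc{Solve}(h-1)$ if this is the first tuple or if $\val(I',J';A',B',U',V')>\lambda$.
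\end{enumerate}
All tests are made by Theorem~\ref{theo:decision}, using copies of the cursors.

\begin{lemma}\label{lem:solve}
$\textsc{Solve}(h)$ is correct, and its expected running time is $O(r^h)$.
\end{lemma}
\begin{proof}
We use induction on $h$. After each tuple in Step~2, the variable $\lambda$ holds the largest value among the tuples considered so far in that step. By Lemma~\ref{lem:max}, Step~2 therefore ends with $\lambda=\val(I',J';A,B,U,V)$. Step~2 is executed only for the first pair and for pairs that are better than all earlier pairs, so overwriting $\lambda$ loses nothing. Thus, after each pair, $\lambda$ is the smallest value among the pairs considered so far. Correctness follows from~\eqref{eq:min}.

In a random ordering of $N$ fixed numbers, the $t$-th is strictly smaller than all its predecessors with probability at most $1/t$. So the expected number of such records is at most $1+\ln N$, and the same holds for strict maxima. There are at most $(2r)^2$ pairs and $(2r)^4$ tuples. Hence the expected number of calls to $\textsc{Solve}(h-1)$ is at most
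\[
(1+2\ln 2r)(1+4\ln 2r)<20\cdot 38<r/2 .
\]
Each call uses fresh random choices. Since $r$ is a constant, the remaining work consists of $O(1)$ tests and $O(1)$ uses of Observation~\ref{obs:block}, together with the generation of $O(1)$ random permutations of constant size. So the worst-case expected time $\tau(h)$ satisfies $\tau(h)\leq Kr^h+(r/2)\,\tau(h-1)$ and $\tau(0)\leq K$ for some constant $K$. It follows that $\tau(h)\leq 2Kr^h$.
\end{proof}

\begin{theorem}\label{theo:tree}
For any tree $T$, the value $\lambda^*$ and an optimal edge can be computed by a Las Vegas algorithm in $O(n)$ expected time with $O(1)$ workspace.
\end{theorem}
\begin{proof}
We do the preprocessing of Lemma~\ref{lem:cursor}, place the six cursors at index $1$, and call $\textsc{Solve}(H)$. By Lemma~\ref{lem:solve}, this computes $\lambda^*$ in expected time $O(r^H)=O(n)$. One more application of Theorem~\ref{theo:decision} finds a cell with $F(i,j)\leq\lambda^*$. This cell gives an optimal edge by Lemma~\ref{lem:formula}.

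It remains to bound the workspace. Consider a call of $\textsc{Solve}$ that is waiting for a recursive call to return. It need not save any value of $\lambda$, since it continues with the returned value. It need not save any cursor, since the cursors return inside the same parts, and hence represent both these parts and its own blocks. It saves only its two permutations and its positions in them. A permutation refers to parts by their ordinal numbers, which are less than $2r$, so this information takes $O(1)$ bits.

The recursion has depth $H=O(\log n)$. The whole stack therefore has $O(\log n)$ bits and can be packed into $O(1)$ words, with pushes and pops done by shifts. The current level, the global variables, and the scratch space of the one active subroutine take another $O(1)$ words.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The problem is defined in the same way for any connected graph in a metric space. We show that linear time is necessary for paths and is unattainable for cycles. As in the lower bounds of~\cite{OhAhn,BGLP}, we hide one cheap edge.

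\begin{theorem}\label{theo:lower}
Let $n$ be even. A randomized algorithm that finds an optimal edge with probability at least $2/3$ must make $\Omega(n)$ oracle queries on $n$-vertex paths and $\Omega(n^2)$ oracle queries on $n$-vertex cycles. This holds even if it knows the lengths of all edges of the input graph.
\end{theorem}
\begin{proof}
Let $n=2s$ with $s\geq3$. Set all distances between distinct vertices to $1$, except that one \emph{hidden} pair of nonadjacent vertices has distance $1/2$. This is a metric. For each of the two graphs, we exhibit a family $\mathcal H$ of choices for which the hidden pair is the unique optimal edge.

Such a family gives the lower bound $\Omega(|\mathcal H|)$. Indeed, choose the hidden pair uniformly from $\mathcal H$, and fix the random bits of the algorithm. Until it queries the hidden pair, the algorithm behaves as it does when all distances are $1$. So with $t$ queries it succeeds with probability at most $(t+1)/|\mathcal H|$.

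For the path, we have $x_i=i-1$ and $L=2s-1$, and we use Lemma~\ref{lem:formula} and Observation~\ref{obs:path}. An edge of length $1$ has $g_{++}+g_{--}=4s$, so one of these two values is at least $2s$. As $s$ belongs to both $Y_{++}$ and $Y_{--}$, the resulting diameter is at least $s$. Now let the hidden pair be $(v_i,v_{n+1-i})$ with $i\leq s/2$. For this pair, $g_{++}$, $g_{--}$ and $g_{-+}$ are at most $2s-1/2$, so their terms are at most $s-1/4$. The fourth term is at most $2i-3/2<s$. Thus we may take $|\mathcal H|=\lfloor s/2\rfloor$.

For the cycle, let $d$ denote the distance along the cycle, and let $\bar u$ be the vertex opposite to $u$. Every vertex $y$ satisfies $d(y,\bar u)=s-d(y,u)$. After we add an edge $e(a,b)$ of length $c$, the distance between $u$ and $\bar u$ is therefore
\[
\min\bigl\{s,\ \ s+c-|d(u,a)-d(u,b)|\bigr\}.
\]
If $c=1$, choose $u$ at the middle of a shortest path from $a$ to $b$. Then $|d(u,a)-d(u,b)|\leq1$, and the diameter remains $s$. Now let $\{a,b\}$ be the hidden pair, with $d(a,b)$ odd. The cycle is bipartite, so $d(u,a)-d(u,b)$ is odd for every $u$. All opposite pairs are then within distance $s-1/2$, and all other pairs are within distance $s-1$. There are $s^2-2s$ nonadjacent pairs at odd distance, so we may take $|\mathcal H|=s^2-2s$.
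\end{proof}

\end{document}
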